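\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\aff{\operatorname{aff}}
\newcommand\osc{\operatorname{osc}}
\newcommand\Spec{\operatorname{Spec}}

\title{The structure of irreducible complex analytic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every irreducible complex analytic monoid is a
homogeneous fiber bundle under its unit group, with fiber an affine
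algebraic monoid. In particular, it is algebraic as soon as it has a
zero. We also determine when such a monoid is Stein, and when it is
algebraic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Irreducible algebraic monoids are built from algebraic groups and
affine monoids. Indeed, Brion and Rittatore proved that a normal
algebraic monoid with unit group $G$ has the form
$G \times^{G_{\aff}} M_{\aff}$, where $G_{\aff}$ is the affine subgroup
given by Chevalley's theorem and $M_{\aff}$ is an affine monoid
\cite[Thm.~4.1]{BR07}. Brion then obtained a similar description
without assuming normality \cite{Br08, Br14}. In this note we treat
the same problem for monoids in the category of complex spaces. There
the unit group may be any connected complex Lie group. We show that
the monoid is nevertheless induced from an affine \emph{algebraic}
monoid.

We first fix some notation. Complex spaces are reduced, Hausdorff and
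second countable. Algebraic varieties are taken over $\bC$; they are
reduced, but may be reducible. An \emph{analytic monoid} is a complex
space $M$ with a holomorphic associative product
$(x,y) \mapsto xy$ and an identity element $1$. An element $z$ is a
\emph{right zero} if $xz = z$ for all $x \in M$. By an algebraic
structure on an analytic monoid or a Lie group, we always mean one
which induces the given analytic structure, and for which the product
is regular.

Let $M$ be an irreducible analytic monoid, and $G$ its unit group. We
will see in Lemmas \ref{lem:units} and \ref{lem:kernel} that $G$ is a
connected complex Lie group, open and dense in $M$, and that there
exists an idempotent $e \in M$ such that
\begin{equation}\label{eqn:minimal}
Me = Ge \quad \text{and} \quad eM = eG.
\end{equation}
Then $GeG$ is the smallest two-sided ideal of $M$, called its
\emph{kernel}, and $eMe$ is a connected complex Lie group with identity
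element $e$. Put
\begin{equation}\label{eqn:fiber}
N := \{ x \in M ~\vert~ xe = e \}, \qquad H := N \cap G.
\end{equation}
Then $N$ is a closed analytic submonoid of $M$ with unit group $H$. Any
other idempotent satisfying (\ref{eqn:minimal}) has the form $geg'$
with $g,g' \in G$, and leads to the submonoid $gNg^{-1}$. So $N$ is
well defined up to conjugacy. We denote by $G \times^H N$ the quotient
of $G \times N$ by the action $h \cdot (g,x) = (gh^{-1},hx)$ of $H$,
and by $[g,x]$ the class of $(g,x)$.

Our main result is the following:

\begin{theorem}\label{thm:main}
Let $M$ be an irreducible analytic monoid with unit group $G$. Then $N$
has a unique structure of affine algebraic monoid. Moreover, $N$ is
connected, $H$ is dense in $N$, and the product of $M$ yields an
isomorphism of complex spaces
$$
G \times^H N \to M, \qquad [g,x] \mapsto gx.
$$
\end{theorem}

Thus, all that is transcendental about $M$ lies in the Lie group $G$,
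and in the way the linear algebraic group $H$ is embedded in it.

No normality or Stein assumption is made, but irreducibility cannot be
weakened to connectedness (Example \ref{ex:reducible}). Unlike in the
algebraic case, $M$ need not be an extension of a group by an algebraic
monoid, even when it is nonsingular (Example \ref{ex:heisenberg}).

Analytic monoids were considered by Namba under the name of complex Lie
semigroups; his note \cite{Na75} announces results on those with an
identity or a zero. We do not use these results, and we claim no
novelty for the facts on unit groups in Lemma \ref{lem:units}. From
\cite{BR07} we take the comparison of $M$ with an induced space, and
the idea of making it at an idempotent of the kernel; for the use of
the retraction $x \mapsto xe$ in the algebraic case, see
\cite{Br08, Br14}. These works rely on Chevalley's theorem and on the
existence of closed orbits, and neither is available for complex Lie
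groups. We obtain the idempotent by integrating a differential equation
along discs. We then show that some unit of $N$ acts as a global
contraction, and deduce that both $N$ and its product are algebraic.
For contractions of singular spaces, see \cite{FR14, Mo24, OV10}.

Section 2 contains consequences of the theorem, and examples. Section 3
is devoted to the lemmas needed for its proof, which occupies
Section 4. In Section 5 we classify the monoids whose kernel is a
group, and construct faithful actions on homogeneous vector bundles.

\section{Applications and examples}
\label{sec:applications}

We keep the notation of Theorem \ref{thm:main}. If $M$ has a zero, then
$e$ is that zero, and hence $N = M$. Together with the assertion on
homomorphisms in Theorem \ref{thm:zero} below, this gives:

\begin{corollary}\label{cor:zero}
Analytification is an equivalence from the category of irreducible
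affine algebraic monoids with zero to that of irreducible analytic
monoids with zero.
\qed
\end{corollary}

In general, the pair $(M,G)$ is locally the product of $(N,H)$ with a
manifold. Since $H$ is a dense open affine subset of the variety $N$,
its complement has pure codimension $1$. So we obtain:

\begin{corollary}\label{cor:local}
Every point of $M$ has a neighborhood isomorphic to an open subset of
an affine variety. The non-units form an analytic subset of $M$ which
is empty or of pure codimension $1$.
\qed
\end{corollary}

The idempotents also behave as in the algebraic case:

\begin{corollary}\label{cor:idempotents}
The idempotents of $M$ form finitely many conjugacy classes under $G$,
and each class meets $N$.
\end{corollary}

\begin{proof}
Let $f$ be an idempotent. By (\ref{eqn:minimal}) we have $fe = ge$ for
some $g \in G$. Then $fge = ge$, that is, $g^{-1} f g \in N$. So we may
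assume that $f \in N$. Let $H^0$ be the neutral component of $H$, let
$N^0$ be its closure in $N$, and let $k$ be its index in $H$. Then
$f \in hN^0$ for some $h \in H$, and hence $f = f^k \in N^0$. In the
irreducible affine monoid $N^0$, every idempotent is conjugate to one
of the finitely many idempotents in the closure of a maximal torus
(see \cite[Chap.~6]{Pu88}).
\end{proof}

Next, recall the theorem of Matsushima and Morimoto \cite{MM60}: a
connected complex Lie group is Stein if its holomorphic functions
separate points. This extends to monoids as follows:

\begin{corollary}\label{cor:stein}
The following conditions are equivalent:

\noindent
{\rm (i)} $M$ is Stein.

\noindent
{\rm (ii)} The holomorphic functions on $M$ separate points.

\noindent
{\rm (iii)} The Lie group $eMe$ is Stein.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by the theorem just
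recalled. Assume (iii). Theorem \ref{thm:main} for the opposite monoid
shows that $\{ x \in M ~\vert~ ex = e \}$ is affine. Hence its closed
analytic subset $X := \{ x \in Me ~\vert~ ex = e \}$ is Stein. The
product map $X \times eMe \to Me$ is an isomorphism, with inverse
$x \mapsto \bigl(x (ex)^{-1}, ex \bigr)$, where $(ex)^{-1}$ is taken in
$eMe$. So $Me \cong G/H$ is Stein. Now $N$ is isomorphic to a closed
$H$-stable subvariety of a finite-dimensional $H$-module $V$. Thus $M$
is a closed subspace of $G \times^H V$. The latter is a vector bundle
over a Stein manifold, and hence is Stein.
\end{proof}

Whether $M$ is algebraic can also be read off from groups:

\begin{corollary}\label{cor:algebraic}
$M$ has a structure of algebraic monoid if and only if $G$ has a
structure of algebraic group for which the inclusion $H \to G$ is
regular.
\end{corollary}

\begin{proof}
Given such a structure on $G$, the space $M \cong G \times^H N$ is a
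closed subvariety of the algebraic vector bundle $G \times^H V$, and
contains $G$ as a dense open subvariety. The graph
$\Gamma \subset M^3$ of the product is the closure of the graph of the
product of $G$. As the latter is constructible, $\Gamma$ is a closed
subvariety. The projection $\Gamma \to M^2$ is regular and
biholomorphic, and hence an isomorphism of varieties
\cite[Exp.~XII, Prop.~3.1]{SGA1}. So the product is regular.

Conversely, let $M$ be algebraic. Then $G$ is an algebraic group, and
$N$, $H$ are closed subvarieties of $M$, $G$ respectively. Isotropy
groups for faithful actions of connected algebraic groups are affine
(see \cite[Lem.~3.2]{BR07}), so $H$ is affine. An irreducible algebraic
monoid with affine unit group is affine \cite{Ri07}, so the closure of
$H^0$ is affine. Its translates are the irreducible components of $N$,
and hence $N$ is affine. By uniqueness, this algebraic structure on $N$
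is that of Theorem \ref{thm:main}.
\end{proof}

We end this section with three examples. The first one shows that
Chevalley's theorem, in the form of an extension, fails for analytic
monoids.

\begin{example}\label{ex:heisenberg}
Let $M := \bC^4$ with the product
$$
(s,a,b,y) \, (s',a',b',y') =
\bigl( ss', \; a + sa', \; bs' + b', \; yy' \exp(ba') \bigr).
$$
This is a monoid with identity element $(1,0,0,1)$. Indeed, the map
$$
\left(
\begin{pmatrix} 1 & b & c \\ 0 & s & a \\ 0 & 0 & 1 \end{pmatrix}, \; y
\right) \mapsto \bigl(s,a,b,y \exp(c) \bigr)
$$
is surjective and multiplicative, where the factor $y \in \bC$ on the
left carries the usual multiplication. The unit group $G$ is given by
$sy \neq 0$, and is solvable. We may take $e = (0,0,0,0)$. Then $N$ is
the hyperplane $a = 0$, on which the product is visibly polynomial.

We have $exe = e$ for all $x \in M$. Hence any homomorphism from $M$ to
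a group is trivial, and its fiber at $1$ is the whole of $M$. But $M$
has no algebraic structure. To see this, note that the commutator of
$(1,0,b,1)$ and $(1,a,0,1)$ is $(1,0,0,\exp(ab))$, so that the derived
group of $G$ has torsion. On the other hand, a connected algebraic
group is the product of its center and a connected affine subgroup (see
\cite[Lem.~3.1]{BR07}). If it is solvable, then its derived group is
therefore unipotent, and torsion-free.
\end{example}

In view of the result of \cite{Ri07} used above, one might expect $M$
to be Stein whenever $G$ is. This fails already for tori.

\begin{example}\label{ex:serre}
The homomorphism
$$
\bC \to (\bC^*)^2, \qquad t \mapsto \bigl(\exp(t),\exp(it)\bigr)
$$
is a closed embedding, and the quotient is an elliptic curve. (This is
the phenomenon behind Serre's example of a Stein variety which is not
affine.) Let $N$ be the multiplicative monoid of the algebra
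$\bC[\varepsilon]$, where $\varepsilon^2 = 0$. Its unit group
$H \cong \bC^* \times \bC$ is thus embedded in $G := (\bC^*)^3$. Then
$M := G \times^H N$ is a nonsingular commutative monoid with unit group
$G$ (see Theorem \ref{thm:equivalence}). It is not Stein, since its
kernel $G/H$ is an elliptic curve.
\end{example}

Finally, a connected analytic monoid with zero need not be algebraic.

\begin{example}\label{ex:reducible}
In the algebra $\bC[\varepsilon] \times \bC$, consider the union of
lines
$$
M := \bigl( \bC \times \{1\} \bigr) \cup \bigl( \{0\} \times \bC \bigr)
\cup \bigcup_{n \in \bZ} \bigl( \bC \varepsilon \times \{n\} \bigr).
$$
This is a connected closed analytic submonoid containing $0$, with
infinitely many irreducible components. As $0$ is fixed by the unit
group, $M$ is not induced from any proper submonoid either.
\end{example}

\section{Auxiliary results}
\label{sec:auxiliary}

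Let a complex Lie group $G$ with Lie algebra $\fg$ act on a complex
space $M$. For $x \in M$, we denote by $\xi \mapsto \xi \cdot x$ the
differential at $1$ of the orbit map $g \mapsto gx$, with values in the
Zariski tangent space $T_x M$, and we put
$$
r(x) := \dim (\fg \cdot x).
$$
In a local embedding of $M$ into some $\bC^k$, the vector $\xi \cdot x$
depends holomorphically on $x$. So the sets $\{ r \leq j \}$ are
analytic; they are also $G$-stable. We will apply this to the unit
group of a monoid, acting by left multiplication.

\begin{lemma}\label{lem:units}
Let $M$ be an analytic monoid with unit group $G$.

\noindent
{\rm (i)} $G$ is open in $M$, and is a complex Lie group.

\noindent
{\rm (ii)} If $M$ is irreducible, then $G$ is connected and
$M \setminus G$ is a nowhere dense analytic subset.
\end{lemma}

\begin{proof}
(i) The map $(x,y) \mapsto (x,xy)$ fixes $(1,1)$, and its differential
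there is the bijection $(\xi,\eta) \mapsto (\xi,\xi + \eta)$. So it
induces a surjective endomorphism of the local ring of $M \times M$ at
that point. This ring being noetherian, the endomorphism is bijective.
It follows that every $x$ near $1$ has a right inverse which depends
holomorphically on $x$. The same holds for left inverses. By
translation, $G$ is open and inversion is holomorphic. Since $G$ is
reduced and homogeneous, it is nonsingular.

(ii) Let $n := \dim(M)$ and $\Omega := \{ r = n \}$. Then
$\Omega$ contains $G$, and its complement is analytic. So $\Omega$ is
connected and dense. For $x \in \Omega$, the orbit map $G^0 \to M$ is
an immersion, and hence its image is not contained in the singular
locus. That locus being $G$-stable, the orbit $G^0 x$ consists of
nonsingular points, and is therefore open. So $\Omega$ is a single
orbit of $G^0$, and $\Omega = G^0 = G$.
\end{proof}

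Orbits of complex Lie groups need not be locally closed, and those of
minimal dimension need not be closed. In a monoid, however, the latter
are ideals:

\begin{lemma}\label{lem:orbit}
Let $M$ be an irreducible analytic monoid, and let $x \in M$ be a point
where $r$ takes its minimum. Then $Mx = Gx$.
\end{lemma}

\begin{proof}
Let $j := r(x)$ and $m \in M$. By Lemma \ref{lem:units} (ii), there is
a holomorphic map $\gamma$ from a disc to $M$ such that
$\gamma(0) = m$, and $\gamma(t) \in G$ for $t \neq 0$. Put
$c(t) := \gamma(t) x$. For $t \neq 0$ we have
$$
r\bigl(c(t)\bigr) = j \quad \text{and} \quad c'(t) \in \fg \cdot c(t).
$$
Also $r\bigl(c(0)\bigr) = j$, since $\{ r \leq j \}$ is closed and $j$
is minimal.

Choose $\xi_1,\ldots,\xi_j \in \fg$ such that the vectors
$\xi_i \cdot c(0)$ are linearly independent. After shrinking the disc,
the vectors $\xi_i \cdot c(t)$ form a basis of $\fg \cdot c(t)$ for all
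$t$. By Cramer's rule, the coordinates of $c'(t)$ in this basis extend
holomorphically to $t = 0$. Hence
$$
c'(t) = \xi(t) \cdot c(t)
$$
for a holomorphic map $\xi$ from the whole disc to $\fg$. Let
$g(t) \in G$ be the solution, near $0$, of the equation
$g'(t) g(t)^{-1} = \xi(t)$ with $g(0) = 1$. Then $g(t)^{-1} c(t)$ has
derivative zero, and so is constant. For small $t \neq 0$, this gives
$mx = c(0) = g(t)^{-1} \gamma(t) x \in Gx$.
\end{proof}

From this we obtain an idempotent, by a form of Clifford's argument for
semigroups with minimal left and right ideals \cite{Cl48}:

\begin{lemma}\label{lem:kernel}
Let $M$ be an irreducible analytic monoid.

\noindent
{\rm (i)} There exists an idempotent $e$ satisfying
{\rm (\ref{eqn:minimal})}.

\noindent
{\rm (ii)} For any such $e$, the set $GeG$ is the smallest two-sided
ideal of $M$, and $eMe$ is a connected complex Lie group, closed in
$M$.
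\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:orbit}, applied to $M$ and to the opposite monoid,
yields $x,y \in M$ such that $Mx = Gx$ and $yM = yG$. Then $z := yx$
lies in $Gx \cap yG$, so that $Mz = Gz$ and $zM = zG$. Thus
$z^2 = gz = zh$ for some $g,h \in G$. Put $e := g^{-1} z^2 h^{-1}$.
Then $e = g^{-1} z = z h^{-1}$, and hence
$e^2 = g^{-1} z \, z h^{-1} = e$. Since $e \in Gz \cap zG$, it
satisfies (\ref{eqn:minimal}).

(ii) We have $MeM = GeG$. Any ideal $I$ meets $Ge$, since
$Ie \subseteq I \cap Ge$; so $I$ contains $GeG$. Next, $eMe$ is the
image of the holomorphic retraction $x \mapsto exe$. It is therefore a
connected closed analytic subset, and a monoid with identity element
$e$. If $w \in eMe$, then $w = ge$ for some $g \in G$, and
$(eg^{-1}e) w = e g^{-1} w = e$. So every element of $eMe$ has a left
inverse, and $eMe$ is a group. It is a Lie group by Lemma
\ref{lem:units} (i).
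\end{proof}

We now turn to contractions. Let $\tau$ be an automorphism of a complex
space $X$. We call $\tau$ a \emph{contraction} if its iterates converge
to a constant map, uniformly on compact subsets. A holomorphic function
$f$ is \emph{$\tau$-finite} if the functions $f \circ \tau^k$
($k \geq 0$) span a finite-dimensional space.

The next lemma is a variant of the Poincar\'e--Dulac theorem. Germs
with a contracting automorphism are known to be quasi-homogeneous, by
work of Favre and Ruggiero for normal surfaces \cite{FR14} and of
Morvan in general \cite{Mo24}. We need a global statement which also
identifies the regular functions. Our proof uses a compact operator, as
do Ornea and Verbitsky in \cite{OV10}. We refer to
\cite[Chap.~V, \S 6]{GR79} for the following facts on a complex space
$V$: the space $\cO(V)$ is complete for compact convergence, it
satisfies Montel's theorem, and the maps which take jets at a point are
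continuous.

\begin{lemma}\label{lem:contraction}
Let $\tau$ be a contraction of $X$, and $A$ the algebra of
$\tau$-finite functions. Then $A$ is finitely generated, and the
natural map $X \to \Spec(A)$ is an isomorphism of complex spaces.
Moreover, the generalized eigenspaces of $\tau$ in $A$ are
finite-dimensional.
\end{lemma}

\begin{proof}
Let $o$ be the limit of the iterates. It is fixed by $\tau$; let $\fm$
be the maximal ideal of its local ring. Choose a relatively compact
open neighborhood $V$ of $o$ which embeds in a ball. Replacing $\tau$
with a power does not change $A$, and can only enlarge the generalized
eigenspaces. So we may assume that $\tau(\overline{V}) \subset V$. Then
the open sets $\tau^{-k}(V)$ increase with $k$ and cover $X$.

We first linearize $\tau$. Let $B$ be the Banach space of bounded
holomorphic functions on $V$ that vanish at $o$. The operator
$Tf := f \circ \tau$ on $B$ is compact by Montel's theorem. Its
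eigenvalues have modulus less than $1$, since $T^k f \to 0$ for all
$f$. The map $B \to \fm/\fm^2$ is continuous, surjective and
equivariant, and $\tau$ acts invertibly on its target. Using the
spectral projections of $T$ at the eigenvalues that occur in
$\fm/\fm^2$, we obtain a finite-dimensional subspace $W \subseteq B$
such that $T(W) = W$ and $W$ maps onto $\fm/\fm^2$.

Each $f \in W$ extends to $X$, as the function equal to
$(T^{-k} f) \circ \tau^k$ on $\tau^{-k}(V)$. This defines a holomorphic
map
$$
\iota : X \to W^* \quad \text{such that} \quad
\iota \circ \tau = L \circ \iota,
$$
where $L$ is the transpose of $T\vert_W$. We choose a norm on $W^*$ for
which $\Vert L \Vert < 1$. By construction, $\iota$ is an embedding near
$o$. As any compact set is moved into a given neighborhood of $o$ by
some power of $\tau$, it follows that $\iota$ is an injective
immersion.

We check that $\iota$ is proper. The compact set
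$K := \tau^{-1}(\overline{V}) \setminus V$ does not contain $o$, so
that $\Vert \iota \Vert \geq c$ on $K$ for some $c > 0$. If
$x \notin V$, then $\tau^k(x) \in K$ for some $k \geq 0$, and hence
$\Vert \iota(x) \Vert \geq \Vert L^k \iota(x) \Vert \geq c$. So $V$
contains the preimage of the open ball of radius $c$. Therefore the
preimage of any bounded set lies in some $\tau^{-k}(V)$, which is
relatively compact. Thus, we may regard $X$ as a closed analytic subset
of $W^*$, with $o = 0$ and $\tau = L\vert_X$.

Let $P$ be the algebra of polynomial functions on $W^*$, let $\fn$ be
the ideal of the origin, and let $\widehat{P}$ be the $\fn$-adic
completion. We still denote composition with $L$ by $T$. The
eigenvalues of $T$ on forms of degree $d$ are nonzero, and of modulus
at most $\Vert L \Vert^d$. So the generalized eigenspaces $P_\lambda$
are finite-dimensional, and
$$
P = \bigoplus_\lambda P_\lambda, \qquad
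\widehat{P} = \prod_\lambda P_\lambda .
$$
Let $I \subset \cO_{W^*,0}$ be the ideal of $X$, and put
$\widehat{I} := I \widehat{P}$ and $J := \widehat{I} \cap P$. These
ideals are stable under $T$ and $T^{-1}$. Let $f \in \widehat{I}$. For
every $d$, its component $f_\lambda$ is congruent modulo
$\fn^d \widehat{P}$ to $q(T) f$ for some polynomial $q$. Since the
ideals of $\widehat{P}$ are closed, we get $f_\lambda \in J$. Hence
$$
\widehat{I} = \prod_\lambda (J \cap P_\lambda) = J \widehat{P}.
$$
By faithful flatness, $J$ generates $I$. So $X$ coincides near $0$ with
the complex subspace defined by $J$. Both are invariant under $L$, and
hence they coincide everywhere.

It remains to show that the subalgebra $P/J$ of $A$ is the whole of
$A$. The completed local ring of $X$ at $o$ is
$\prod_\lambda P_\lambda/(J \cap P_\lambda)$, and a nonzero polynomial
in $T$ is invertible on all but finitely many factors. So any $f \in A$
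has the same germ at $o$ as some element of $P/J$. We may thus assume
that $f$ has germ zero. Then the finite-dimensional space $S$ spanned
by the $T^k f$ consists of functions vanishing on one neighborhood $U$
of $o$. Since $T$ is injective, we have $S = T^k(S)$, so that these
functions vanish on $\tau^{-k}(U)$ for all $k$. Hence $f = 0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first treat the monoids that will occur as fibers. A holomorphic
function $f$ on a monoid is called \emph{representative} if its right
translates $x \mapsto f(xy)$ span a finite-dimensional space. For
instance, the regular functions on an affine algebraic monoid are
representative.

\begin{theorem}\label{thm:zero}
Let $N$ be an analytic monoid having a right zero in the closure of its
unit group. Then $N$ is connected, and has a unique structure of affine
algebraic monoid. Its regular functions are exactly the representative
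functions, and every holomorphic homomorphism from $N$ to an affine
algebraic monoid is regular.
\end{theorem}

\begin{proof}
Let $z$ be such a right zero. The proof has four steps.

1) We choose a suitable unit. Let $V$ be a relatively compact open
neighborhood of $z$ which embeds in a ball. For a function $f$ and a
set $U$, denote by $\osc_U(f)$ the diameter of $f(U)$. By Montel's
theorem, the holomorphic functions on $V$ which are bounded by $1$ are
equicontinuous at $z$. So there is an open neighborhood
$V' \subseteq V$ of $z$ such that
\begin{equation}\label{eqn:osc}
\osc_{V'}(f) \leq \tfrac{1}{2} \osc_V(f)
\end{equation}
for all bounded holomorphic functions $f$ on $V$. Now $\overline{V}$ is
compact and $\overline{V} z = \{ z \}$. Since $z$ is a limit of units,
there exists a unit $h \in V$ such that $\overline{V} h \subset V'$.

2) We claim that the automorphism
$$
\tau : N \to N, \qquad x \mapsto xh
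$$
is a contraction. The compact sets $\overline{V} h^k$ ($k \geq 1$) lie
in $V$ and decrease, since $\overline{V} h^{k+1} \subseteq V h^k$. By
(\ref{eqn:osc}) and induction,
$$
\osc_{V h^k}(f) = \osc_V(f \circ \tau^k) \leq 2^{-k} \osc_V(f).
$$
As bounded functions separate the points of $V$, these compact sets
shrink to a single point $o$. So $x h^k \to o$ for all $x \in V$.
Taking $x = h$ shows that $h^k \to o$; then taking $x = z$ shows that
$zo = o$. For arbitrary $x \in N$, it follows that
$$
x h^k \to xo = xzo = zo = o,
$$
uniformly on compact subsets. This proves the claim. It also shows that
$N$ is connected: the connected component of $o$ is open and
$\tau$-invariant, and every orbit of $\tau$ meets it.

3) By Lemma \ref{lem:contraction}, $N$ is an affine variety whose
coordinate ring $A$ consists of the $\tau$-finite functions. In
particular, $A$ contains all representative functions. We show that the
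product is regular.

The algebra $A$ is the sum of the generalized eigenspaces $A_\lambda$
of $\tau$ in $\cO(N)$, and these are finite-dimensional. By
associativity, $\tau$ commutes with left multiplication by any
$x \in N$. So $A_\lambda$ is stable under left translations. Let
$f_1,\ldots,f_d$ be a basis of $A_\lambda$, and let $f \in A_\lambda$.
Then
\begin{equation}\label{eqn:coproduct}
f(xy) = \sum_{i=1}^d c_i(x) \, f_i(y)
\end{equation}
for certain functions $c_1,\ldots,c_d$ on $N$. Hence $f$ is
representative. Choose $y_1,\ldots,y_d \in N$ such that the matrix
$\bigl(f_i(y_j)\bigr)$ is invertible. Substituting these points in
(\ref{eqn:coproduct}), we see that each $c_i$ is a linear combination
of right translates of $f$. So $c_i$ is holomorphic and representative,
and therefore lies in $A$. Thus the product pulls $A$ back into
$A \otimes A$. We have also shown that $A$ is the algebra of
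representative functions.

4) Let $\psi : N \to N'$ be a holomorphic homomorphism to an affine
algebraic monoid. The regular functions on $N'$ are representative, and
hence so are their pull-backs to $N$. Thus $\psi$ is regular. In
particular, if $N'$ is a second structure of affine algebraic monoid on
$N$, then the identity map $N \to N'$ is regular and biholomorphic. So
it is an isomorphism of varieties, by
\cite[Exp.~XII, Prop.~3.1]{SGA1}.
\end{proof}

We can now deduce Theorem \ref{thm:main}. The set
$Me = \{ x \in M ~\vert~ xe = x \}$ is a closed analytic subset of $M$,
on which $G$ acts transitively. Hence it is nonsingular. The orbit map
$G \to Me$ is surjective and of constant rank, so it is a submersion,
and identifies $Me$ with $G/H$.

Let $s : U \to G$ be a holomorphic section of this orbit map over an
open subset $U$ of $Me$. Then the map
$$
U \times N \to \{ m \in M ~\vert~ me \in U \}, \qquad
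(u,x) \mapsto s(u) x
$$
is biholomorphic, with inverse
$m \mapsto \bigl(me, \, s(me)^{-1} m \bigr)$. The same section
trivializes $G \times^H N$ over $U$. Therefore $G \times^H N \to M$ is
an isomorphism.

In this trivialization, the units of $M$ correspond to $U \times H$.
Since $G$ is dense in $M$, it follows that $H$ is dense in $N$.
Finally, $e$ is a right zero of $N$ by (\ref{eqn:fiber}). So Theorem
\ref{thm:zero} applies to $N$, and yields the remaining assertions.
\qed

\section{Classification and faithful actions}
\label{sec:classification}

Let $M$ be an irreducible analytic monoid. If its kernel is a group,
then $xe = exe = ex$ for all $x \in M$. Conversely, if $e$ is central,
then the kernel is the group $eMe$. This holds for instance when $M$ is
commutative. In that situation, $x \mapsto xe$ is a homomorphism, and
Theorem \ref{thm:main} exhibits $M$ as an extension of a complex Lie
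group by an affine algebraic monoid with zero.

To classify these monoids, we define an \emph{admissible pair} $(G,N)$
to consist of a connected complex Lie group $G$, an affine algebraic
monoid $N$ with zero and with dense unit group $H$, and a holomorphic
embedding of $H$ as a closed normal subgroup of $G$. We require that
the action of $G$ on $H$ by conjugation extend to a holomorphic action
on $N$; this is automatic if $G$ is commutative. A \emph{morphism}
$(G,N) \to (G',N')$ consists of a holomorphic homomorphism $G \to G'$
and a regular homomorphism $N \to N'$ that agree on $H$.

\begin{theorem}\label{thm:equivalence}
The assignment $M \mapsto (G,N)$ is an equivalence from the category of
irreducible analytic monoids whose kernel is a group to that of
admissible pairs.
\end{theorem}

\begin{proof}
If $e$ is central, then it is a zero of $N$, and $N$ is stable under
conjugation by $G$. So the pair $(G,N)$ is admissible.

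Let $f : M \to M'$ be a holomorphic homomorphism, and denote by $e'$,
$G'$, $N'$ the objects attached to $M'$. Then $f(G) \subseteq G'$. The
map $x \mapsto f(x) e'$ is a homomorphism from $N$ to a group, and is
trivial because $N$ has a zero. So $f(N) \subseteq N'$, and the
restriction $N \to N'$ is regular by Theorem \ref{thm:zero}. We thus
have a functor, which is faithful since $G$ is dense. Any morphism of
pairs induces a holomorphic map $G \times^H N \to G' \times^{H'} N'$.
This map is multiplicative on $G$, and hence everywhere. So the functor
is full.

Now let $(G,N)$ be an admissible pair, and denote the action of $G$ on
$N$ by $(g,x) \mapsto g * x$. The space $M := G \times^H N$ contains
the connected manifold $G$ as a dense open subset, and hence is
irreducible. Put
$$
[g,x] \, [g',x'] := \bigl[ gg', \, (g'^{-1} * x) \, x' \bigr].
$$
For $x,x' \in H$, this is the product of $G$. By density, the formula
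is well defined and makes $M$ an analytic monoid, and the projection
$M \to G/H$ is a homomorphism with fiber $N$. It follows that the unit
group of $M$ is $G$. By density again, $G$ acts on $N$ by monoid
automorphisms, and so fixes the zero. Hence $e := [1,0]$ is a central
idempotent such that $Me = Ge$, and the submonoid attached to it by
(\ref{eqn:fiber}) is $N$.
\end{proof}

\begin{remark}
An arbitrary irreducible analytic monoid is still determined by $G$,
$N$ and the embedding $H \to G$, by Theorem \ref{thm:main} and the
density of $G$. We do not characterize the data that occur when the
kernel is not a group.
\end{remark}

By Example \ref{ex:serre}, the monoid $M$ need not have a faithful
linear representation, even if $G$ has one. As in the algebraic case
\cite[Sec.~5]{BR07}, homogeneous vector bundles provide a substitute:

\begin{theorem}\label{thm:rep}
Let $M$ be an irreducible analytic monoid. Then the action of $M$ on
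$Me \cong G/H$ by left multiplication lifts to a faithful holomorphic
action on a $G$-homogeneous vector bundle, by maps which are linear on
the fibers.
\end{theorem}

\begin{proof}
The affine algebraic monoid $N$ has a faithful finite-dimensional
module $V$ (see \cite[Thm.~3.15]{Pu88}). Let $E := G \times^H V$. By
Theorem \ref{thm:main}, there is a holomorphic map
$$
\beta : M \times V \to E, \qquad \beta(gx,v) := [g,xv]
\quad (g \in G, \; x \in N).
$$
It satisfies $\beta(mh,v) = \beta(m,hv)$ for all $h \in H$. So the
formula
$$
m \cdot [g,v] := \beta(mg,v)
$$
defines a holomorphic map $M \times E \to E$, which is linear on the
fibers and covers left multiplication on $Me$. It extends the action of
$G$, and hence is an action of $M$ by density.

Finally, suppose that $m = gx$ and $m' = g'x'$ act in the same way.
Then $[g,xv] = [g',x'v]$ for all $v \in V$. In particular $gH = g'H$,
so we may take $g' = g$. Then $xv = x'v$ for all $v$, and hence
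$m = m'$.
\end{proof}

\end{document}
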